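\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Directional discrepancy: a short proof]{A short proof of the directional discrepancy bounds in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilyk, Ma, Pipher, and Spencer bounded the discrepancy with respect to rectangles whose directions form a lacunary sequence, a lacunary set of finite order, or a set of small Minkowski dimension. We derive all three bounds from one inequality with an elementary proof: the integer lattice is rotated at random, and each rectangle is cut greedily into strips of bounded discrepancy. The only theorem quoted in the proof is Minkowski's convex body theorem.
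\end{abstract}

\maketitle

\section{Introduction}

Given a non-empty set of directions $\Omega\subset[0,\pi/2]$, let $\mathcal A_\Omega$ be the family of rectangles having a side at an angle $\phi\in\Omega$ to the $x$-axis. This note is concerned with upper bounds for the \emph{directional discrepancy}
\begin{equation}\label{e.def}
D_\Omega(N)=\inf_{\substack{\mathcal P\subset[0,1]^2\\ \#\mathcal P=N}}\ \sup_{\substack{R\in\mathcal A_\Omega\\ R\subset[0,1]^2}}\Big|\#(\mathcal P\cap R)-N|R|\Big|.
\end{equation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $N$. The two ends of the problem are classical.

\begin{itemize}
\item For a single direction the discrepancy has order $\log N$, by results of Lerch \cite{Lerch} and Schmidt \cite{Schmidt}. The same is true for finitely many directions, see Chen and Travaglini \cite{ChTr}.

\item When all rotations are allowed, the discrepancy grows like $N^{1/4}$ up to a logarithmic factor, by the work of Beck \cite{Beck}. A recent preprint of Smirnov \cite{Smi} removes this factor from the upper bound.
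\end{itemize}

For sets between these extremes, Bilyk, Ma, Pipher, and Spencer proved the following, which is the main theorem of \cite{BMPS}. The definitions are recalled in \S\ref{s.cover}.

\begin{theorem}\label{t.main}$ $

1) If $\Omega$ is a lacunary sequence, then $D_\Omega(N)\lesssim\log^3N$.

2) If $\Omega$ is lacunary of order $M>1$, then $D_\Omega(N)\lesssim\log^{2M+1}N$.

3) If $\Omega$ has upper Minkowski dimension $0\le d<1$ and $\tau=\frac{2}{(1-d)^2}-2$, then $D_\Omega(N)\lesssim N^{\frac{\tau}{2(\tau+1)}+\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

Their proof has three stages. First, a Cassels--Davenport construction of nested intervals, with parameters tuned separately for each class of sets, produces an angle $\alpha$ for which all the slopes $\tan(\alpha-\theta)$, $\theta\in\Omega$, are poorly approximable. Next, the Erd\H os--Tur\'an inequality and an estimate for $\sum_h (h\|hx\|)^{-1}$ turn this into one-dimensional discrepancy bounds. Finally, the lattice point error of a rectangle is reduced to sawtooth sums along its sides. The sequel \cite{BMPS2} treats the diophantine problem by several measure-theoretic methods, and improves the bounds in parts 2 and 3 to $\log^{M+2}N$ and $N^{\frac d{d+1}+\varepsilon}$.\footnote{These two bounds are quoted from memory and have not been checked against the text of \cite{BMPS2}. Nothing below depends on that paper.}

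We deduce Theorem \ref{t.main} from a single inequality. Let $K_\Omega(\delta)$ be the least number of closed intervals of length $\delta$ that cover $\Omega$.

\begin{theorem}\label{t.cover}
For every $\Omega$, every $N\ge1$, and every $0<\delta\le1$ we have, with an absolute implied constant,
\begin{equation}\label{e.cover}
D_\Omega(N)\lesssim N\delta+K_\Omega(\delta)\log^2N.
\end{equation}
\end{theorem}

This also recovers the two improved bounds just mentioned. As in \cite{ChTr,BMPS,BMPS2}, the point set is a rotated lattice. The proof is shorter for two reasons. First, the rotation in (\ref{e.def}) may depend on $N$. We can therefore replace $\Omega$ by a finite set before any arithmetic is done, and then one union bound finds the angle. Second, a rectangle whose width is a coordinate of a suitable lattice vector has discrepancy at most $2$, whatever its height. Cutting rectangles into such strips replaces both the second and the third stage above. No exponential sums, continued fractions, or one-dimensional discrepancy estimates are needed.

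The ingredients have classical origins. The strip estimate and the greedy cutting are a geometric form of Ostrowski's treatment of the sequence $\{nx\}$ in blocks \cite{Ost}, that is, of the Denjoy--Koksma argument; compare \cite[\S2.5]{Mat} and \cite[\S3]{AG}. Our diophantine condition is a truncated form of the admissibility condition used by Skriganov \cite{Skr}. Counting lattice points in randomly rotated polygons goes back to Khinchin \cite{Kh}. Covering numbers of $\Omega$ and the final adjustment of the number of points appear in \cite{BMPS}, and measure estimates for the bad angles appear in \cite{BMPS2}. What we add is the short route through these ideas.

Slightly more careful counting in the same proof saves almost a full logarithm. We have not seen the resulting bound in the literature.

\begin{theorem}\label{t.sharp}
If $\Omega$ is lacunary of order $M\ge1$, then
\begin{equation}\label{e.sharp}
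D_\Omega(N)\lesssim\log^{M+1}N\,\log\log N.
\end{equation}
\end{theorem}

In \S2 we choose the rotation and record the covering estimates. Section 3 counts lattice points in axis-parallel rectangles, and \S4 completes the proofs of Theorems \ref{t.cover} and \ref{t.main}. Section 5, which is not needed for them, proves Theorem \ref{t.sharp} and discusses the $L^2$ discrepancy. Throughout, $\ln$ is the natural logarithm and $\log x=\max\{1,\ln x\}$.

\section{Diophantine and covering estimates}

\subsection{A random rotation}

Let $\Lambda_\alpha$ be the lattice $\mathbb Z^2$ rotated counterclockwise by $\alpha$. For a lattice $\Lambda$, let $\Lambda(L)$ be the set of its non-zero vectors $v=(v_1,v_2)$ lying in $[-L,L]^2$.

\begin{lemma}\label{l.rot}
Let $\Theta$ be a set of $K\ge1$ angles, let $L\ge1$, and put $B=16K(1+\ln 2L)$. There is an angle $\alpha$ such that
\[
|v_1v_2|>\frac1{2B}\qquad\text{for all }\theta\in\Theta\text{ and all }v\in\Lambda_{\alpha-\theta}(L).
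\]
\end{lemma}

\begin{proof}
Choose $\alpha$ uniformly in $[0,2\pi)$. Let $Z(t)$ be the number of pairs $(\theta,v)$ with $\theta\in\Theta$, $v\in\Lambda_{\alpha-\theta}(L)$, and $|v_1v_2|\le t$.

If $v$ is the rotation by $\alpha-\theta$ of a fixed non-zero $n\in\mathbb Z^2$, then the polar angle $\varphi$ of $v$ is uniformly distributed and $|v_1v_2|=\frac12|n|^2|\sin2\varphi|$. Since $\mathbb P(|\sin 2\varphi|\le s)=\frac2\pi\arcsin s\le s$ for $0\le s\le1$, the probability that $|v_1v_2|\le t$ is at most $2t/|n|^2$. Only vectors with $|n|\le2L$ contribute to $Z(t)$, and exactly $8k$ integer vectors have $\max\{|n_1|,|n_2|\}=k$. Hence
\begin{equation}\label{e.mean}
\mathbb E\,Z(t)\le K\sum_{1\le k\le2L}8k\cdot\frac{2t}{k^2}\le Bt.
\end{equation}
In particular, $Z(\frac1{2B})=0$ with probability at least $\frac12$.
\end{proof}

\subsection{Lacunary sets and Minkowski dimension}\label{s.cover}

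The hypotheses of Theorem \ref{t.main} enter, here as in \cite{BMPS}, only through two covering estimates, in which $0<\delta\le1$ and the constants do not depend on $\delta$:
\begin{align}
K_\Omega(\delta)&\lesssim\log^M(1/\delta)&&\text{if $\Omega$ is lacunary of order $M$,}\label{e.klac}\\
K_\Omega(\delta)&\lesssim\delta^{-s}&&\text{if $\Omega$ has upper Minkowski dimension $d<s$.}\label{e.kmink}
\end{align}
The second holds by the definition of the dimension. For completeness we prove the first.

\begin{definition}
Fix $0<A<1$ and $m\in\mathbb N$. A sequence is lacunary with limit $x$ if $|\omega_{n+1}-x|\le A|\omega_n-x|$ for all $n$. A single point is a lacunary set of order $0$. A bounded set $\Omega$ is lacunary of order $M$ if there is a compact set $E$, lacunary of order $M-1$, such that in each component of $\mathbb R\setminus E$ the points of $\Omega$ are covered by at most $m$ lacunary sequences whose limits are endpoints of that component.
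\end{definition}

Thus a lacunary sequence has order $1$, and $\{2^{-j_1}+\dots+2^{-j_M}:j_i\in\mathbb N\}$ has order $M$. The wording in \cite{BMPS} leaves the common ratio and the placement of the sequences implicit. Some such convention is necessary for (\ref{e.klac}), since otherwise every countable set would have order $2$; see \cite{KLP} for a discussion. Any version of the definition for which (\ref{e.klac}) holds serves equally well below.

To prove (\ref{e.klac}), let $E$ be as in the definition. The points within distance $\delta$ of $E$ are covered by $3K_E(\delta)$ intervals of length $\delta$. All other points of $\Omega$ lie in components of $\mathbb R\setminus E$ longer than $\delta$. There are at most $K_E(\delta)+1$ such components, because their finite left endpoints belong to $E$ and are more than $\delta$ apart. A lacunary sequence has $\lesssim\log(1/\delta)$ terms whose distance from its limit is between $\delta$ and $\operatorname{diam}(E\cup\Omega)$. Therefore $K_\Omega(\delta)\lesssim K_E(\delta)\log(1/\delta)$, and (\ref{e.klac}) follows by induction on $M$.

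\section{Discrepancy estimates in one direction}

In this section $\Lambda$ is a planar lattice of determinant one, and
\[
D(\Lambda,R)=\#(\Lambda\cap R)-|R|.
\]
A \emph{box} of width $w$ and height $h$ is a set $[a,a+w)\times[b,b+h)$. A non-zero vector of $\Lambda$ is \emph{primitive} if it is not $k$ times a vector of $\Lambda$ for any integer $k\ge2$. Such a vector belongs to a basis of $\Lambda$.

\begin{proposition}\label{p.strip}
Let $v\in\Lambda$ be primitive, with $v_1>0$ and $|v_1v_2|\le1$. Then $|D(\Lambda,S)|\le2$ for every box $S$ of width $v_1$.
\end{proposition}

\begin{proof}
Let $S=[a,a+v_1)\times[b,b+h)$, and complete $v$ to a basis $v,u$ with $v_1u_2-v_2u_1=1$. For each $k\in\mathbb Z$, the row $ku+\mathbb Zv$ has exactly one point $x$ with $a\le x_1<a+v_1$. This point satisfies $v_1x_2-v_2x_1=k$, so that
\[
v_1x_2=k+c+e_k,\qquad\text{where }\ c=v_2\Big(a+\frac{v_1}2\Big)\ \text{ and }\ |e_k|\le\frac{|v_1v_2|}2\le\frac12 .
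\]
Thus $\#(\Lambda\cap S)$ is the number of integers $k$ for which $k+e_k$ lies in the interval $[v_1b-c,\,v_1(b+h)-c)$, which has length $|S|$. Moving both ends of this interval inwards, or outwards, by $\frac12$ shows that the number is between $|S|-2$ and $|S|+2$.
\end{proof}

Minkowski's theorem states that a compact convex planar set of area at least $4$, symmetric about the origin, contains a non-zero vector of $\Lambda$. Such a set then also contains a primitive vector. Hence for every $w>0$ there is a primitive $v\in\Lambda$ with
\begin{equation}\label{e.mink}
0\le v_1\le w,\qquad |v_2|\le 1/w.
\end{equation}

\begin{lemma}\label{l.box}
Let $L\ge1$ and $0<\eta<1$, and assume that $|v_1v_2|\ge\eta$ for all $v\in\Lambda(L)$. Then every box $R$ with sides at most $L$ satisfies
\[
|D(\Lambda,R)|\le\frac{4(1+\ln L)}{\eta}.
\]
\end{lemma}

\begin{proof}
Suppose the width $w$ of the box is at least $1/L$, and take $v$ as in (\ref{e.mink}). Then $v\in\Lambda(L)$, so $\eta\le|v_1v_2|\le1$ and $v_1\ge\eta/|v_2|\ge\eta w$. Cut a strip of width $v_1$ off the box. By Proposition \ref{p.strip} the strip has discrepancy at most $2$ in absolute value, and what remains is a box of width at most $(1-\eta)w$. Repeat until the width is less than $1/L$. This takes at most $1+2\eta^{-1}\ln L$ cuts.

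The last box has area at most $1$. Any two lattice points in it differ by a vector of $\Lambda(L)$, so their first coordinates differ by at least $\eta/L$. It therefore contains at most $1+\eta^{-1}$ lattice points. Adding up the pieces,
\[
|D(\Lambda,R)|\le2(1+2\eta^{-1}\ln L)+1+\eta^{-1}\le4\eta^{-1}(1+\ln L).\qedhere
\]
\end{proof}

\section{Rotated rectangles and the main theorem}

Fix $N\ge1$ and $0<\delta\le1$, and put $L=4\sqrt N$. Cover $\Omega$ by $K_\Omega(\delta)$ intervals of length $\delta$, and let $\Theta$ consist of their midpoints together with the angle $0$. The next lemma says that only the directions in $\Theta$ need to be controlled.

\begin{lemma}\label{l.net}
Suppose that, for some $\alpha$, we have $|D(\Lambda_{\alpha-\theta},S)|\le F$ for all $\theta\in\Theta$ and all boxes $S$ with sides at most $L$. Then
\[
D_\Omega(N)\le2F+64N\delta.
\]
\end{lemma}

Both theorems follow at once.

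\begin{proof}[Proof of Theorem \ref{t.cover}]
Take $\alpha$ from Lemma \ref{l.rot}, where $K=\#\Theta\le2K_\Omega(\delta)$. By Lemma \ref{l.box} with $\eta=\frac1{2B}$, the hypothesis of Lemma \ref{l.net} holds with $F=8B(1+\ln L)\lesssim K_\Omega(\delta)\log^2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $\Omega$ is lacunary of order $M\ge1$, then (\ref{e.cover}) and (\ref{e.klac}) with $\delta=1/N$ give
\[
D_\Omega(N)\lesssim\log^{M+2}N.
\]
Since $M+2\le2M+1$, this proves parts 1 and 2.

In part 3, take $s>d$ and $\delta=N^{-1/(1+s)}$. Then (\ref{e.cover}) and (\ref{e.kmink}) give $D_\Omega(N)\lesssim N^{s/(1+s)}\log^2N$. As $s$ can be arbitrarily close to $d$,
\begin{equation}\label{e.dmink}
D_\Omega(N)\lesssim N^{\frac d{1+d}+\varepsilon}\qquad\text{for every }\varepsilon>0.
\end{equation}
Finally, $\tau\ge\frac2{1-d}-2=\frac{2d}{1-d}$, which is equivalent to $\frac{\tau}{2(\tau+1)}\ge\frac d{1+d}$.
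\end{proof}

\begin{proof}[Proof of Lemma \ref{l.net}]
Let $V=[0,\sqrt N]^2$, and let $R\subset V$ be a rectangle with sides $a,b$ and direction $\phi\in\Omega\cup\{0\}$. It may contain any part of its boundary. Pick $\theta\in\Theta$ with $|\theta-\phi|\le\delta$, and put $r=\delta\sqrt N$. Let $R^+$ and $R^-$ be the boxes rotated by $\theta$ that have the same center as $R$ and sides $a\pm2r$, $b\pm2r$. Here $R^-$ is empty if one of its sides is not positive.

All points of $R$ and $R^-$ are at distance less than $\sqrt N$ from the center, so a rotation about it by $\pm(\theta-\phi)$ moves them by less than $r$. Hence $R^-\subset R\subset R^+$. The sides of $R^\pm$ are at most $\sqrt{2N}+2r\le L$, and so
\[
|R^+|-|R^-|\le8rL=32N\delta.
\]
Rotating the plane by $-\theta$ turns $\Lambda_\alpha$ into $\Lambda_{\alpha-\theta}$ and $R^\pm$ into boxes, so $|D(\Lambda_\alpha,R^\pm)|\le F$. It follows that
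\begin{equation}\label{e.all}
|D(\Lambda_\alpha,R)|\le F+32N\delta.
\end{equation}

Thus the set $N^{-1/2}(\Lambda_\alpha\cap V)$ has error at most $F+32N\delta$ on every rectangle in (\ref{e.def}). By (\ref{e.all}) with $R=V$, its cardinality differs from $N$ by at most the same amount. Adding or deleting points until there are exactly $N$ at most doubles the bound.
\end{proof}

\emph{Remark.} The angle $\alpha$ depends on $N$, as (\ref{e.def}) permits. The diophantine lemmas of \cite{BMPS} give one angle that works for all $N$. That extra information is not part of Theorem \ref{t.main}, and we do not recover it.

\section{A sharper bound and the $L^2$ discrepancy}

Lemma \ref{l.box} treats every lattice vector as if $|v_1v_2|$ were as small as $\eta$. To prove Theorem \ref{t.sharp} we charge each vector only its own cost.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Take $L$ and $\Theta$ as in \S4, with $\delta=1/N$. Let $B$ and $Z(t)$ be as in Lemma \ref{l.rot} and its proof, and put $\eta=\frac1{2B}$. Let $H$ be the sum of $1/|v_1v_2|$ over the pairs $(\theta,v)$ counted by $Z(1)$. On the event $Z(\eta)=0$, which has probability at least $\frac12$,
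\[
H=Z(1)+\int_\eta^1Z(t)\,\frac{dt}{t^2}.
\]
By (\ref{e.mean}), the right-hand side has expectation at most $B(1+\ln2B)$. We may therefore fix $\alpha$ with $Z(\eta)=0$ and $H\le2B(1+\ln2B)$.

Let $\Lambda=\Lambda_{\alpha-\theta}$ with $\theta\in\Theta$, and consider a box with sides at most $L$. Cut it as in Lemma \ref{l.box}, except that, having chosen $v$ at width $w$, we remove $\lfloor w/v_1\rfloor$ strips of width $v_1$ at once. By (\ref{e.mink}), their number is at most $1/|v_1v_2|$. The remaining width is less than $v_1$, so no vector is chosen twice, and there are at most $H$ strips in all.

The last box has width less than $1/L$ and area at most $1$. If it contains $k\ge2$ lattice points, two of them differ by a vector $v\in\Lambda(L)$ with $|v_1|\le\frac1{L(k-1)}$. Then $|v_1v_2|\le\frac1{k-1}$, and so $k-1\le H$.

Thus Lemma \ref{l.net} applies with $F=3H+1\lesssim B\log B$. Since $B\lesssim\log^{M+1}N$ by (\ref{e.klac}), this gives (\ref{e.sharp}).
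\end{proof}

\emph{Remark 1.} The paper \cite{BMPS} also bounds the $L^2$ average of the discrepancy with respect to a probability measure $\mu$ on the rectangles of $\mathcal A_\Omega$ contained in $[0,1]^2$. The bounds are $\log^{2M+\frac12}N$ for lacunary sets of order $M\ge1$, and $N^{\frac{\tau}{2(\tau+1)}+\varepsilon}$ in the Minkowski case when $\tau<1$. Since $M+1<2M+\frac12$, both follow from the supremum estimates (\ref{e.sharp}) and (\ref{e.dmink}), with a point set that does not depend on $\mu$.

\emph{Remark 2.} The variants for convex polygons and for rectangles on the torus, which are also considered in \cite{BMPS}, are not treated here.

\end{document}
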